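\documentclass[11pt, a4paper]{article}

\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{On the rate and the range of sign equidistribution\\ in the conjecture of Bruinier-Kohnen}
\author{Claude}
\date{Autonomous unpublished manuscript}
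\maketitle

\begin{abstract}
We prove three unconditional results on the signs of the real coefficients $a(m)$ of a cusp form of half-integral weight.
(1) For Hecke eigenforms we bound the discrepancy of the signs of $a(tn^2)$, $n\le x$, uniformly in the squarefree number~$t$. In the CM case its supremum over $t$ has exact order $(\log x)^{-1/2}$, and we determine when one sign has a logarithmic lead. In the non-CM case it is $O((\log\log x/\log x)^2)$.
(2) Equidistribution still holds, uniformly in~$t$ and with an error term, for forms that are not eigenforms.
(3) Consequently, the Bruinier-Kohnen conjecture holds for the integers $m\le X$ with squarefree part at most~$T$, whenever $T=o(X)$. The conjecture itself is the case $T=X$.
\end{abstract}

\section{Introduction}

The Sato-Tate theorem~\cite{BLGHT} and its older counterpart for CM forms describe how the Hecke eigenvalues of a newform of integral weight are distributed. Through the Shimura lift they also bear on a cusp form $f=\sum a(m)q^m$ of half-integral weight with real coefficients. Bruinier and Kohnen~\cite{BK} conjecture that asymptotically half of the non-zero $a(m)$ are positive. For squarefree~$t$ put
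$$ D_t(x):=\sum_{n\le x}\sgn a(tn^2) \quad\textnormal{and}\quad Z_t(x):=\#\{n\le x: a(tn^2)\neq0\}. $$
The signs are equidistributed in the square class of~$t$ if $D_t(x)=o(Z_t(x))$.

Let first $f$ be a Hecke eigenform and let $t$ be fixed. Continuing~\cite{IW1}, Arias-de-Reyna, Inam and Wiese~\cite{AIW} computed the density of the primes with $a(tp^2)>0$. It is $1/2$, except in two CM situations, where it is $1/4$ or~$3/4$. They deduced equidistribution in the square class of~$t$, in Dedekind-Dirichlet or in natural density according to the error term available or assumed for Sato-Tate. Inam and Wiese~\cite{IW2} then proved $D_t(x)=o(Z_t(x))$ unconditionally, using Hal\'asz' theorem as Matom\"aki and Radziwi\l\l~\cite{MR} do in integral weight. In the non-CM case their argument gives $D_t(x)\ll x(\log x)^{-1/4+\epsilon}$. Inserting Thorner's effective Sato-Tate theorem~\cite{Th} into a theorem of Granville and Koukoulopoulos~\cite{GK} gives $x(\log x)^{-1/2+\epsilon}$. Much less is known about the signs at fundamental discriminants; see Lester and Radziwi\l\l~\cite{LR}.

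Our first result, Theorem~\ref{thm:eigen}, is that for eigenforms
$$ \sup_t\frac{|D_t(x)|}{Z_t(x)}\asymp\frac1{\sqrt{\log x}}\ \textnormal{ with CM,}\qquad
   \sup_t\frac{|D_t(x)|}{Z_t(x)}\ll\Big(\frac{\log\log x}{\log x}\Big)^2\ \textnormal{ without CM.}$$
Thus $(\log x)^{-1/2}$ is the optimal rate for eigenforms, and it is attained precisely by the CM forms. The unequal prime densities of~\cite{AIW} do leave a trace on the natural numbers: in the two exceptional situations $D_t(x)$ is asymptotic to a non-zero multiple of $x(\log x)^{-1/2}$ and of $x(\log x)^{-3/2}$, respectively. So one sign eventually stays in the lead.

Our second result, Theorem~\ref{thm:general}, drops the assumption that $f$ is an eigenform. The signs are then no longer multiplicative, and we show that nevertheless $D_t(x)\ll Z_t(x)/\sqrt{\log\log x}$ uniformly in~$t$.

These bounds are uniform and relative to $Z_t(x)$, so they can be summed over~$t$ without knowing which $a(t)$ vanish. We obtain the Bruinier-Kohnen conjecture for the integers $m\le X$ whose squarefree part is at most~$T$, for any $T=o(X)$ (Corollary~\ref{cor:range}). A single square class has $O(\sqrt X)$ elements up to~$X$, whereas this set may have $X/\omega(X)$ elements with $\omega$ tending to infinity arbitrarily slowly. We do not prove the full conjecture; Remark~\ref{rem:open} says what remains open.
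\medskip

Section~\ref{sec:mult} develops the passage from primes to natural numbers for abstract multiplicative functions and their linear combinations. Section~\ref{sec:ST} supplies the information on primes, including a form of Sato-Tate in short intervals. The two are combined in Section~\ref{sec:BK}.

\section{Multiplicative functions and sets of primes}\label{sec:mult}

No modular forms occur in this section. We keep track of what the implied constants depend on, since this is the source of the uniformity in~$t$.

\subsection{Mean values}

\begin{defi}
For a multiplicative function $w\ge0$ and $x\ge2$ put
$$ V_w(x):=\frac{x}{\log x}\exp\Big(\sum_{p\le x}\frac{w(p)}p\Big).$$
An \emph{indicator} is a multiplicative function with values in $\{0,1\}$.
\end{defi}

Note that $V_w(x)\ge x/\log x$, and that $V_w(x/d)\le 2V_w(x)/d$ for $x\ge4$ and $1\le d\le\sqrt x$.

\begin{lem}\label{lem:mean}
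Let $x\ge4$. In (b), (c) and (d) let $w$ be an indicator. No implied constant depends on~$w$.
\begin{enumerate}[(a)]
\item If $w$ is multiplicative and $0\le w(p^\nu)\le e^3$ on prime powers, then $\sum_{n\le x}w(n)\ll V_w(x)$.
\item For $b>0$ one has
$$\sum_{n\le x}w(n)\frac{x/n}{(\log (2x/n))^b}\ll_b V_w(x)\sum_{1\le i\le 1+\log x}i^{-b}.$$
\item If $w(p)=1$ on a set of primes $S$ of positive natural density, then $\sum_{n\le x}w(n)\gg_S V_w(x)$.
\item Let $0\le v(p)\le 3w(p)$ for $p\le x$. Put $\Omega(n):=\sum_{p\|n}v(p)$ and $A:=\sum_{p\le x}v(p)/p$. If $A\ge1$, then $\sum_{n\le x}w(n)|\Omega(n)-A|\ll\sqrt A\,V_w(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is standard; see \cite{Te}, Section~III.3.5.

(b) The $n\le\sqrt x$ contribute $\ll x(\log x)^{-b}\sum_{n\le x}w(n)/n\ll V_w(x)(\log x)^{1-b}$, which is acceptable. By~(a), the $n>\sqrt x$ in $(xe^{-i},xe^{1-i}]$ contribute $\ll i^{-b}V_w(x)$.

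(c) We may assume $x$ large, because $w(1)=1$. Put $z=x^{1/3}$. Counting the $n=mp$ with $m\le z$ squarefree and $p\in S\cap(\sqrt x,x/m]$ gives the lower bound $\gg\frac x{\log x}\sum_{m\le z}\mu^2(m)w(m)/m$. The claim follows from Mertens' theorem and
$$\sum_{m\le z}\frac{\mu^2(m)w(m)}m\prod_{p\le z,\ w(p)=0}\Big(1+\frac1p\Big)\ge\sum_{m\le z}\frac{\mu^2(m)}m\gg\log x.$$

(d) For $s=\pm A^{-1/2}$, part~(a) gives $\sum_{n\le x}w(n)e^{s\Omega(n)}\ll V_w(x)\exp(sA+O(s^2A))$. Now use $|y|\le e^y+e^{-y}$ with $y=(\Omega(n)-A)/\sqrt A$.
\end{proof}

The following is a special case of Theorem~1 of~\cite{GK}.

\begin{thm}[Granville, Koukoulopoulos]\label{thm:GK}
Let $g$ be multiplicative with $|g|\le1$, let $\alpha\in\RR$, and let $A>1$ not be an integer. Assume $\sum_{p\le x}g(p)\log p=\alpha x+O(x/(\log x)^A)$ for $x\ge2$. Then
$$\sum_{n\le x}g(n)=\frac{c(g)}{\Gamma(\alpha)}\,x(\log x)^{\alpha-1}+O\big(x(\log x)^{\alpha-2}+x(\log x)^{-A}\big),$$
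where $c(g):=\prod_p(1-1/p)^\alpha\sum_{\nu\ge0}g(p^\nu)p^{-\nu}$. If $\alpha=0$, the sum is $O(x/(\log x)^A)$, with a constant depending only on $A$ and on the constant in the assumption.
\end{thm}

\subsection{Short intervals of primes yield an extra logarithm}

In the non-CM case we only have $A<1$ at our disposal. We gain a further factor $\log x$ by using cancellation in short intervals. The proof is an iteration of the kind used in~\cite{GK}; for related hypotheses see~\cite{BT}.

\begin{prop}\label{prop:transfer}
Let $g$ be multiplicative with $|g|\le1$. Write $\LL=\log x$, $\eta=\LL^{-3}$ and $y_0=\exp((\log\LL)^2)$. Assume that for all $x\ge C_0$ and all $y\in[y_0,x]$
\begin{equation}\label{eq:short-hyp}
\Big|\sum_{y<p\le ye^\eta}g(p)\log p\Big|\le C_0\,\eta y\,\frac{(\log\LL)^2}{\log y}.
\end{equation}
Then $\sum_{n\le x}g(n)\ll x(\log\log x/\log x)^2$ for $x\ge16$, with a constant depending only on~$C_0$.
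\end{prop}

\begin{proof}
Let $g_0$ be the completely multiplicative function that agrees with $g$ on primes. Then $g=g_0*u$ with $u(p)=0$ and $|u(p^\nu)|\le2$, so that $\sum_d|u(d)|d^{-3/4}\ll1$. In $\sum_du(d)\sum_{n\le x/d}g_0(n)$ the terms $d>\sqrt x$ therefore contribute $O(x^{7/8})$, and the assertion for $g_0$ implies the one for~$g$. So let $g$ be completely multiplicative and put $S(y)=\sum_{n\le y}g(n)$. From $g\cdot\log=g*(g\Lambda)$ we get
\begin{equation}\label{eq:conv}
\LL\, S(x)=\int_1^xS(y)\frac{dy}y+\sum_{d}g(d)\Lambda(d)S(x/d).
\end{equation}

Suppose that $S(y)\ll y(1+\log y)^{-b}$ for all $y\ge1$, where $b\in\{0,\frac34,\frac32\}$, and let $x$ be large. The integral and the terms $d\le y_0$ contribute $\ll x\LL^{-b}(\log\LL)^2$ to~\eqref{eq:conv}. The proper prime powers $d>y_0$ contribute $\ll x/\LL$.

Put $y_i=y_0e^{i\eta}$ and consider the $i\ge0$ with $y_i\le x$. For a prime $p\in(y_i,y_{i+1}]$ we replace $S(x/p)$ by $S(x/y_i)$. The error is at most the number of integers $m\in(x/y_{i+1},x/y_i]$. Each $m\le x$ occurs for at most one~$i$, and for this~$i$ we have trivially $\sum_{y_i<p\le y_{i+1}}\log p\ll\eta y_i\LL\le\eta\LL x/m$. Hence the total error is $\ll\eta\LL^2x=x/\LL$. By~\eqref{eq:short-hyp}, what remains is
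$$\ll\sum_i|S(x/y_i)|\,\eta y_i\frac{(\log\LL)^2}{\log y_i}\ll x(\log\LL)^2\int_0^{\LL}\frac{dv}{(1+\LL-v)^b(1+v)}.$$
The integral is $\ll\LL^{-b}\log\LL+\LL^{-1}$. Altogether
$$ \frac{S(x)}x\ll\frac{(\log\LL)^3}{\LL^{1+b}}+\frac{(\log\LL)^2}{\LL^2}.$$
The value $b=0$ is trivially admissible. The last estimate makes first $b=\frac34$ and then $b=\frac32$ admissible, and a third application gives the assertion.
\end{proof}

\subsection{Signs of linear combinations}

We shall see that in a linear combination of multiplicative functions one group of terms usually dominates. This principle is familiar from the work of Bombieri and Hejhal~\cite{BH} on linear combinations of Euler products. It requires a concentration bound for additive functions, in the spirit of Hal\'asz and Ruzsa, which we need relative to a possibly sparse set.

\begin{lem}\label{lem:conc}
Let $0<c\le1$ and let $\cP$ be a set of primes such that
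\begin{equation}\label{eq:thick}
\sum_{z<p\le y,\ p\in\cP}\frac1p\ge c\log\frac{\log y}{\log z}-\frac1c\qquad(2\le z\le y).
\end{equation}
For $p\in\cP$ let $u(p)$ be real with $c\le|u(p)|\le1/c$. Write $n=n'd$, where $d$ is the product of the $p\in\cP$ with $p\|n$, and put $u(d)=\sum_{p\mid d}u(p)$. Let $w$ be an indicator with $w(p)=1$ on~$\cP$. Then, for every function $\phi:\NN\to\RR$ and all $y\ge16$,
$$\sum_{n\le y,\ |\phi(n')+u(d)|\le1}w(n)\ll_c\frac{V_w(y)}{\sqrt{\log\log y}}.$$
\end{lem}

\begin{proof}
Put $P(z)=\sum_{p\le z,\,p\in\cP}1/p$. Fix $n'$, let $z=y/n'$, and let $M$ be the number of squarefree $d\le z$ composed of primes in~$\cP$ with $|\phi(n')+u(d)|\le1$. For $d>\sqrt z$ we use $\frac12\log z\le\sum_{p\mid d}\log p$ and write $d=d_1p$. Chebyshev's bound gives
$$ M\ll\sqrt z+\frac z{\log 2z}\sum_{d_1}\frac1{d_1},$$
where $d_1$ runs through the squarefree products of primes in $\cP\cap[1,z]$ with $|\phi(n')+u(d_1)|\le1+1/c$.

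Let $X_p$ be independent random variables, equal to $u(p)$ with probability $1/(p+1)$ and to $0$ otherwise. The sum over $d_1$ is at most $e^{P(z)}$ times the probability that $\sum_{p\le z}X_p$ lies in a given interval of length $2+2/c$. By the Kolmogorov-Rogozin inequality (\cite{Pe}, Chapter~III) this probability is $\ll(1+P(z))^{-1/2}$. The function $e^{P/2}(1+P)^{-1/2}$ increases for $P\ge0$, so \eqref{eq:thick} yields
$$ M\ll\frac z{\log2z}\cdot\frac{e^{P(z)}}{\sqrt{1+P(z)}}\ll\frac z{\log 2z}\Big(\frac{\log2z}{\log y}\Big)^{c/2}\frac{e^{P(y)}}{\sqrt{\log\log y}}.$$
Let $w'$ be the indicator that vanishes at the primes of~$\cP$ and agrees with $w$ at all other prime powers. Then $w(n)=w'(n')$ and $V_{w'}(y)e^{P(y)}=V_w(y)$. Summing over $n'$ by Lemma~\ref{lem:mean}~(b) with $b=1-c/2$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:comb}
Let $\cQ$ be a set of primes of positive natural density and let $h_1,\dots,h_r$ be real multiplicative functions with $|h_j(p)|\le3$. Assume the following for all $i,j$, all $2\le z\le y$ and all $\epsilon>0$, the sums running over $p\in\cQ$:
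\begin{enumerate}[(1)]
\item $|\sum_{p\le y}h_j(p)|\le C_0\,y/(\log y)^2$;
\item $\sum_{z<p\le y,\ |h_j(p)|\le\epsilon}1/p\le C_0\,\epsilon\log\frac{\log y}{\log z}+C_0$;
\item either $h_i(p)=h_j(p)$ for all $p\in\cQ$, or else one always has
$$\sum_{z<p\le y}\frac{(h_i(p)^2-h_j(p)^2)^2}p\ge \frac1{C_0}\log\frac{\log y}{\log z}-C_0.$$
\end{enumerate}
Put $w_j=|\sgn h_j|$ and $V=\max_jV_{w_j}$. Then every real linear combination $B=\sum_jc_jh_j$ satisfies
$$\sum_{n\le x}\sgn B(n)\ll\frac{V(x)}{\sqrt{\log\log x}}\qquad(x\ge16),$$
with a constant depending only on $r$, $C_0$ and~$\cQ$.
\end{prop}

\begin{proof}
Let $x$ be large and put $R=\sqrt{\log\log x}$. Call $i$ and $j$ equivalent if $h_i(p)=h_j(p)$ on~$\cQ$. For an equivalence class~$I$ write $h_I(p)$ for the common value and put $B_I=\sum_{j\in I}c_jh_j$. Then
\begin{equation}\label{eq:scale}
B_I(mp)=h_I(p)B_I(m)\qquad(p\in\cQ,\ p\nmid m).
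\end{equation}
If $B_I(n)\ne0$, then $w_j(n)=1$ for some $j\in I$.

\emph{Ties are rare.} For $H\ge1$ call $n$ an \emph{$H$-tie} if there are classes $I\ne J$ with $B_I(n)B_J(n)\neq0$ and $\big|\log|B_I(n)/B_J(n)|\big|\le H$. Given $I\ne J$, let $\cP$ be the set of $p\in\cQ$ for which $|h_I(p)|$, $|h_J(p)|$ and $|h_I(p)^2-h_J(p)^2|$ all exceed~$\epsilon$. If $\epsilon$ is small in terms of~$C_0$, then (2) and~(3) show that $\cP$ satisfies~\eqref{eq:thick} for some~$c$. On~$\cP$ the numbers $u(p)=\log|h_I(p)/h_J(p)|$ satisfy $\epsilon/18\le|u(p)|\le\log(3/\epsilon)$. By~\eqref{eq:scale},
$$\log|B_I(n)/B_J(n)|=\log|B_I(n')/B_J(n')|+u(d)$$
whenever the left-hand side is defined. We cover $[-H,H]$ by $O(H)$ intervals of length~$2$ and apply Lemma~\ref{lem:conc} to each $w_j$ with $j\in I$. This gives
\begin{equation}\label{eq:ties}
\#\{n\le y: n\textnormal{ is an $H$-tie}\}\ll HV(y)/R\qquad(\sqrt x\le y\le x).
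\end{equation}

Put $\Phi_I(n)=\sgn B_I(n)$ if $|B_I(n)|>|B_J(n)|$ for all $J\ne I$, and $\Phi_I(n)=0$ otherwise. Unless $n$ is a $(1+\log r)$-tie, we have $\sgn B(n)=\sum_I\Phi_I(n)$. It therefore suffices to prove $\sum_{n\le x}\Phi_I(n)\ll V(x)/R$ for each~$I$.

\emph{Extracting a prime factor.} From now on $p$ runs through the primes in~$\cQ$ up to~$\sqrt x$. By~(2), $A:=\sum_p|h_I(p)|/p\asymp R^2$. We apply Lemma~\ref{lem:mean}~(d) to the $w_j$ with $j\in I$, taking $v=|h_I|$ at these primes and $v=0$ at all others. We get
\begin{equation}\label{eq:TK}
A\sum_{n\le x}\Phi_I(n)=\sum_p|h_I(p)|\sum_{m\le x/p,\ p\nmid m}\Phi_I(mp)+O(RV(x)).
\end{equation}
Let $H_p=\log(9/\min_j|h_j(p)|)\in(1,\infty]$. If $H_p$ is finite and $m$ is not an $H_p$-tie, then \eqref{eq:scale} shows that
$$\Phi_I(mp)=\sgn(h_I(p))\,\Phi_I(m).$$
For any~$p$ this equality also holds if $B_I(m)=0$. By~\eqref{eq:ties} and Lemma~\ref{lem:mean}~(a) it thus fails for $\ll\min(1,H_p/R)V(x)/p$ values of~$m$. Moreover, by~(2),
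$$\sum_p\frac{\min(1,H_p/R)}p=\frac1R\int_0^R\sum_{H_p\ge s}\frac1p\;ds\ll\frac1R\int_0^R(e^{-s}R^2+1)\,ds\ll R.$$
So we may replace $|h_I(p)|\Phi_I(mp)$ by $h_I(p)\Phi_I(m)$ in~\eqref{eq:TK}.

Next we drop the condition $p\nmid m$. If $mp=p^\nu m_1$ with $\nu\ge2$ and $p\nmid m_1$, then $w_j(m)\le w_j(m_1)$. There are thus $\ll V(x)/p^\nu$ such non-zero terms if $p^\nu\le\sqrt x$, and at most $x/p^\nu$ otherwise. Their total is $O(V(x))$. Finally, (1) and Lemma~\ref{lem:mean}~(b) give
$$\sum_{m\le x}\Phi_I(m)\sum_{p\le\min(\sqrt x,\,x/m)}h_I(p)\ll\sum_{j\in I}\sum_{m\le x}w_j(m)\frac{x/m}{(\log(2x/m))^2}\ll V(x).$$
Hence the right-hand side of~\eqref{eq:TK} is $O(RV(x))$, and we divide by $A\asymp R^2$.
\end{proof}

\section{Sato-Tate equidistribution with error terms}\label{sec:ST}

In this section $F$ is a newform of weight $2k\ge2$, trivial character and level dividing~$N$. Implied constants may depend on $F$ and~$N$.

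\subsection{Statements}

For $p\nmid N$ write the $p$-th coefficient of $F$ as $\lambda(p)p^{k-1/2}$, with $\lambda(p)=2\cos\theta_p$ and $\theta_p\in[0,\pi]$. We use the measures
$$\mu_{\mathrm{ST}}=\tfrac2\pi\sin^2\theta\,d\theta\quad\textnormal{and}\quad\mu_{\mathrm{CM}}=\tfrac1{2\pi}d\theta+\tfrac12(\textnormal{Dirac measure at }\tfrac\pi2).$$
We first quote Theorem~1.1 of~\cite{Th}, in a weakened form, and Theorem~3.1.1 of~\cite{AIW}.

\begin{thm}\label{thm:known}
If $F$ has no CM, let $\mu=\mu_{\mathrm{ST}}$ and $\Delta(y)=(\log y)^{-1/3}$. If $F$ has CM, let $\mu=\mu_{\mathrm{CM}}$ and $\Delta(y)=\exp(-c\sqrt{\log y})$ for a suitable $c>0$. Then, uniformly for intervals $I\subseteq[0,\pi]$,
$$\#\{p\le y:\theta_p\in I\}=\mu(I)\pi(y)+O(\Delta(y)\pi(y)).$$
\end{thm}

Let $\PP_F$ be the set of all $p\nmid N$ in the non-CM case, and the set of $p\nmid N$ that split in the CM field otherwise.

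\begin{cor}\label{cor:small}
Uniformly for $\epsilon\ge0$ one has
$$\#\{p\le y: p\in\PP_F,\ |\lambda(p)|\le\epsilon+p^{-1/2}\}\ll(\epsilon+\Delta(y))\pi(y).$$
In particular, the $p\in\PP_F$ with $|\lambda(p)|\le p^{-1/2}$ have density~$0$ and a finite sum of reciprocals.
\end{cor}

\begin{proof}
Discard the $p\le\sqrt y$ and apply the theorem to the interval $|2\cos\theta|\le\epsilon+y^{-1/4}$. In the CM case subtract the inert primes. They have $\lambda(p)=0$ and, by the prime number theorem in progressions, account for the Dirac measure (after decreasing $c$ if necessary).
\end{proof}

Proposition~\ref{prop:transfer} asks for the following version, in short intervals and with almost a full logarithm saved.

\begin{prop}\label{prop:short}
Assume that $F$ has no CM. Let $\LL$ be sufficiently large, $\eta=\LL^{-3}$ and $(\log\LL)^2\le\log y\le\LL$. Then, uniformly for intervals $I\subseteq[0,\pi]$,
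$$\sum_{y<p\le ye^\eta}\big(\mathbf 1_I(\theta_p)-\mu_{\mathrm{ST}}(I)\big)\log p\ll\eta y\,\frac{(\log\LL)^2}{\log y}.$$
\end{prop}

For Proposition~\ref{prop:comb} we have to compare several newforms, but only two at a time.

\begin{prop}\label{prop:several}
Let $F_1,\dots,F_r$ be newforms as above, with normalised coefficients $\lambda_j(p)$. There is a set $\cQ\subseteq\bigcap_j\PP_{F_j}$ of positive natural density with the following properties.
\begin{enumerate}[(a)]
\item $\sum_{p\le y,\ p\in\cQ}\lambda_j(p)\ll y/(\log y)^2$ for all~$j$.
\item For all $i,j$, either $\lambda_i(p)=\lambda_j(p)$ on~$\cQ$, or there is $\kappa>0$ with
$$\sum_{p\le y,\ p\in\cQ}\frac{(\lambda_i(p)^2-\lambda_j(p)^2)^2}p=\kappa\log\log y+O(1).$$
\end{enumerate}
\end{prop}

The two propositions are proved in the next two subsections.

\subsection{Symmetric power L-functions}

Assume that $F$ has no CM. By Newton and Thorne~\cite{NT}, for $m\ge1$ the $m$-th symmetric power L-function $L_m(s)$ of~$F$ belongs to a cuspidal representation of $\mathrm{GL}_{m+1}$. Its local roots have modulus at most~$1$, its conductor is $e^{O(m)}$, and its gamma factor is a product of $m+1$ terms $\Gamma_\RR(s+\nu)$ with $0\le\nu\ll m$ (see \cite{Th}, Section~6).

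Write $s=\sigma+i\tau$, let $\rho=\beta+i\gamma$ run through the non-trivial zeros of~$L_m$, and put
$$U_m(\theta)=\frac{\sin((m+1)\theta)}{\sin\theta},\quad P_m(s)=\sum_{p\nmid N}U_m(\theta_p)\frac{\log p}{p^s},\quad Q(m,\tau)=m\log(m(|\tau|+2)).$$
For $\sigma>1$ we have $P_m(s)=-L_m'(s)/L_m(s)+O(m)$. The Hadamard factorisation (\cite{IK}, Theorem~5.6 and Proposition~5.7) gives, uniformly in $m\ge1$,
\begin{align}
\Real P_m(s)&=-\sum_\rho\Real\frac1{s-\rho}+O(Q(m,\tau))&&(1<\sigma\le2),\label{eq:had1}\\
\frac{L_m'}{L_m}(s)&=\sum_{|\gamma-\tau|\le1}\frac1{s-\rho}+O(Q(m,\tau))&&(\tfrac12\le\sigma\le2).\label{eq:had2}
\end{align}
The terms of the sum in~\eqref{eq:had1} are positive, and the sum in~\eqref{eq:had2} has $O(Q(m,\tau))$ terms.

The zero-free region used in~\cite{Th} has width about $1/(m^2\log m)$ near the real axis. We need to save a factor~$m$. This is possible because $U_m$ is large only near $0$ and~$\pi$.

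\begin{lem}\label{lem:zfr}
There is $c_0\in(0,\frac12)$ such that $\beta\le1-c_0/Q(m,\gamma)$ for all $m\ge1$ and all non-trivial zeros of~$L_m$.
\end{lem}

\begin{proof}
For $m\le2$ this is the classical region (\cite{Th}, Corollary~4.2), a possible real zero being absorbed in~$c_0$. Let $m\ge3$ and $1<\sigma\le2$. We have $4\cos^2\theta\,U_m=U_{m+2}+2U_m+U_{m-2}$. Using~\eqref{eq:had1} at $s=\sigma+i\gamma$ and keeping only the given zero, we find
\begin{equation}\label{eq:zero}
\frac2{\sigma-\beta}\le\sum_{p\nmid N}4\cos^2\theta_p\,|U_m(\theta_p)|\frac{\log p}{p^\sigma}+O(Q(m,\gamma)).
\end{equation}
We now use $|U_m(\theta)|\le\min(m+1,1/\sin\theta)$. The $\mu_{\mathrm{ST}}$-integral of the continuous function $4\cos^2\theta\min(400,1/\sin\theta)$ is at most
$$\frac8\pi\int_0^\pi\cos^2\theta\sin\theta\,d\theta=\frac{16}{3\pi}<1.7.$$
By the Sato-Tate theorem, the primes with $\sin\theta_p>1/400$ thus contribute at most $1.7/(\sigma-1)+O(1)$ to~\eqref{eq:zero}.

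For $j\in\NN$ let $W(j)$ be the sum of $p^{-\sigma}\log p$ over the primes with $\sin\theta_p\le1/j$. These primes satisfy $|U_{j-1}(\theta_p)|\ge2j/\pi$. As $U_{j-1}^2=1+U_2+\dots+U_{2j-2}$, Equation~\eqref{eq:had1} yields
$$W(j)\le\frac{\pi^2}{4j^2(\sigma-1)}+O(\log 2j).$$
Let $j$ run through the numbers $400\cdot2^i\le\max(400,m+1)$, $i\ge0$. If $j$ is the largest of them with $\sin\theta_p\le1/j$, then $|U_m(\theta_p)|\le2j$. So the remaining primes contribute at most
$$\sum_j8jW(j)\le\frac{4\pi^2}{400(\sigma-1)}+O(m\log m)\le\frac{0.1}{\sigma-1}+O(m\log m).$$
Therefore $2/(\sigma-\beta)\le1.8/(\sigma-1)+CQ(m,\gamma)$ with a constant $C\ge1$. The choice $\sigma-1=0.1/(CQ(m,\gamma))$ gives $1-\beta\ge(\sigma-1)/19$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
By the Brun-Titchmarsh inequality, $\sum_{y<p\le ye^\eta}\log p\ll\eta y$. Put $M=\lfloor c_1\log y/(\log\LL)^2\rfloor$ with $c_1=c_0/880$. We may assume $M\ge3$, as otherwise the claim is trivial.

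Let $1\le m\le M$ and $H=\LL^{20}$, so that $Q(m,H+1)\le22M\log\LL\le\LL$. Write $-L_m'(s)/L_m(s)=\sum_n\Lambda_m(n)n^{-s}$. For $y\le v\le3y$ we have
$$\sum_{n\le v}\Lambda_m(n)(v-n)=-\frac1{2\pi i}\int_{\sigma=1+1/\LL}\frac{L_m'}{L_m}(s)\frac{v^{s+1}}{s(s+1)}\,ds.$$
Move the part $|\tau|\le H$ of the line to $\sigma_1=1-c_0/(44M\log\LL)$. By Lemma~\ref{lem:zfr} we cross no zero. On the new contour $L_m'/L_m\ll\LL^2$: this follows from~\eqref{eq:had2} for $|\tau|\le H$ and from $|\Lambda_m|\le(m+1)\Lambda$ elsewhere. Since $y^{\sigma_1-1}\le\LL^{-20}$, the integral is $\ll y^2\LL^{-18}$.

We take differences with step $y\LL^{-10}$, using $\Lambda_m(n)\ll\LL^2$, and then remove the proper prime powers and the $p\mid N$. This leaves
\begin{equation}\label{eq:pnt}
\sum_{p\le v,\ p\nmid N}U_m(\theta_p)\log p\ll y\LL^{-8}\qquad(y\le v\le2y).
\end{equation}
The function $\mathbf 1_I-\mu_{\mathrm{ST}}(I)$ lies between two functions of the form $b_0+\sum_{m=1}^Mb_mU_m$ with $b_0\ll1/M$ and $b_m\ll1/m$ (\cite{RT}, Section~3). By~\eqref{eq:pnt}, the sum in the proposition is thus $\ll\eta y/M+y\LL^{-8}\log\LL\ll\eta y/M$.
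\end{proof}

\subsection{Several newforms}

\begin{proof}[Proof of Proposition~\ref{prop:several}]
Let $E/\QQ$ be a solvable Galois extension containing the CM fields of those $F_j$ that have CM. Let $\Pi_j$ be the base change~\cite{La} to~$E$ of the unitary representation attached to~$F_j$. It is either cuspidal or of the form $\xi_j\boxplus\xi_j^{-1}$, where the Hecke character $\xi_j$ has infinite components $(z/|z|)^{\pm(2k-1)}$. We choose $E$ such that the number of isomorphism classes among the $\Pi_j$ is minimal. Let $\cQ$ be the set of $p\nmid N$ that split completely in~$E$.

At a prime of~$E$ above $p\in\cQ$, the coefficient of $\Pi_j$ is $\lambda_j(p)$, and that of its adjoint lift $\Ad\Pi_j$ (see~\cite{GJ}) is $\lambda_j(p)^2-1$. All but finitely many of the other primes of~$E$ have degree at least~$2$ and are negligible. Part~(a) is therefore the prime number theorem, with the classical error term, for $\Pi_j$ or for $\xi_j^{\pm1}$ (\cite{IK}, Theorems 5.10 and~5.13).

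Suppose that $\Ad\Pi_i\not\cong\Ad\Pi_j$. The behaviour of Rankin-Selberg L-functions at $s=1$ (\cite{JS}, \cite{Sha}) shows that, as $s\to1^+$,
$$[E:\QQ]\sum_{p\in\cQ}\frac{(\lambda_i(p)^2-\lambda_j(p)^2)^2}{p^s}=\kappa'\log\frac1{s-1}+O(1).$$
Here $\kappa'\ge1$ is the sum of the squared differences of the multiplicities of the cuspidal constituents of $\Ad\Pi_i$ and $\Ad\Pi_j$. The numerators are bounded, so the choice $s=1+1/\log y$ gives the second alternative in~(b).

Suppose now that $\Ad\Pi_i\cong\Ad\Pi_j$. The adjoint lift contains the trivial character exactly in the non-cuspidal case, so both or neither of $\Pi_i$, $\Pi_j$ are cuspidal. In either case $\Pi_i\cong\Pi_j\otimes\psi$ for a character~$\psi$: in the first by Theorem~4.1.2 of~\cite{Ra}, in the second because $\xi_i^2=\xi_j^{\pm2}$. Comparing central characters gives $\psi^2=1$. Hence $\Pi_i$ and $\Pi_j$ become isomorphic over the Galois closure of the field cut out by~$\psi$, which is again solvable. By minimality they are already isomorphic over~$E$, and so $\lambda_i=\lambda_j$ on~$\cQ$.
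\end{proof}

\section{Application to the Bruinier-Kohnen Conjecture}\label{sec:BK}

Let $k\ge1$, $4\mid N$, and let $\chi$ be a trivial or quadratic character modulo~$N$. Let $f=\sum a(m)q^m\in S_{k+1/2}(N,\chi)$ be non-zero with real coefficients. If $k=1$, we require, as in \cite{BK} and~\cite{AIW}, that $f$ be orthogonal to the unary theta functions. The letter $t$ always denotes a squarefree natural number, and $\chi_{t,N}(d):=\chi(d)\big(\frac{(-1)^kN^2t}d\big)$. Unless indicated otherwise, implied constants depend on~$f$ only.

\subsection{The rate of equidistribution - the case of eigenforms}

Assume that $f$ is an eigenform of $T_{p^2}$ for every prime~$p$, with eigenvalue $\lambda(p)p^{k-1/2}$. For $p\nmid N$ these are the eigenvalues of a newform $F$ as in Section~\ref{sec:ST} (\cite{Shi}, \cite{Ni}, \cite{Ci}). Given any function $\varepsilon$ from the primes to $\{-1,0,1\}$ that vanishes at the $p\mid N$, define a multiplicative function $h_\varepsilon$ by
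\begin{equation}\label{eq:euler}
\sum_{n\ge1}\frac{h_\varepsilon(n)}{n^s}=\prod_{p\mid N}\frac1{1-\lambda(p)p^{-s}}\prod_{p\nmid N}\frac{1-\varepsilon(p)p^{-1/2-s}}{1-\lambda(p)p^{-s}+p^{-2s}}.
\end{equation}
In particular $h_\varepsilon(p)=\lambda(p)-\varepsilon(p)/\sqrt p$. By Theorem~1.9 of~\cite{Shi},
\begin{equation}\label{eq:shimura}
a(tn^2)=a(t)\,n^{k-1/2}h_\varepsilon(n)\quad\textnormal{with }\varepsilon=\chi_{t,N}.
\end{equation}
If $F$ has CM, let $\delta$ be the quadratic character of the CM field. We identify Dirichlet characters that are induced by the same primitive character.

\begin{thm}\label{thm:eigen}
Let $f$ be an eigenform as above, and let $t$ range over the squarefree numbers with $a(t)\ne0$.
\begin{enumerate}[(a)]
\item If $F$ has no CM, then for $x\ge16$
$$\sup_t\frac{|D_t(x)|}{Z_t(x)}\ll\Big(\frac{\log\log x}{\log x}\Big)^2.$$
\item If $F$ has CM, then for all sufficiently large~$x$
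$$\sup_t\frac{|D_t(x)|}{Z_t(x)}\asymp\frac1{\sqrt{\log x}}.$$
\item Let $F$ have CM and fix~$t$. Put $g(n)=\sgn(a(tn^2)/a(t))$, and let the implied constants also depend on~$t$.
\begin{enumerate}[(i)]
\item If $\chi_{t,N}=1$, then
$\displaystyle D_t(x)=-\sgn(a(t))\,\frac{c(g)}{2\sqrt\pi}\,\frac x{(\log x)^{3/2}}\Big(1+O\Big(\frac1{\log x}\Big)\Big)$.
\item If $\chi_{t,N}=\delta$, then
$\displaystyle D_t(x)=\sgn(a(t))\,\frac{c(g)}{\sqrt\pi}\,\frac x{(\log x)^{1/2}}\Big(1+O\Big(\frac1{\log x}\Big)\Big)$.
\item If $\chi_{t,N}\notin\{1,\delta\}$, then $D_t(x)\ll_Ax/(\log x)^A$ for every $A>0$.
\end{enumerate}
Here $c(g)$ is the product in Theorem~\ref{thm:GK}, with $\alpha=-\frac12$ in~(i) and $\alpha=\frac12$ in~(ii). It is positive.
\end{enumerate}
\end{thm}

\begin{ex}
Take Tunnell's eigenform in $S_{3/2}(128)$ attached to the curve $y^2=x^3-x$ (\cite{Tu}; Example~4.1.2 of~\cite{AIW}). Its coefficients vanish for even~$m$. For odd~$m$ one has $a(m)=\frac12\sum(-1)^w$, the sum being over the integral solutions of $2u^2+v^2+8w^2=m$. Here $a(1)=1$ and $\chi_{1,128}=\delta$. So, among the $n\le x$, those with $a(n^2)>0$ outnumber those with $a(n^2)<0$ by $(C+o(1))x/\sqrt{\log x}$, where $C>0$. The rate in~(b) can therefore not be improved in general even for fixed~$t$.
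\end{ex}

For the lower bound in~(b) we need square classes with prescribed quadratic symbols.

\begin{lem}\label{lem:prescribe}
Given finitely many primes $p\nmid N$ and signs $e_p$, there is a squarefree $t$ with $a(t)\ne0$ and $\big(\frac tp\big)=e_p$ for all these~$p$.
\end{lem}

\begin{proof}
We use a theorem of Bruinier~\cite{Br}. If a non-zero form of weight $k+1/2$ with real character has level prime to~$p$, and its coefficients vanish at all $m$ with $\big(\frac mp\big)=e_p$, then it is an eigenform of $T_{p^2}$ with eigenvalue $\pm(p^k+p^{k-1})$. For $f$ this is excluded by $|\lambda(p)|\le2$. Hence the subseries of $f$ over the $m$ with $\big(\frac mp\big)=e_p$ is non-zero.

This subseries is a combination of twists of~$f$, so it lies in $S_{k+1/2}(Np^4,\chi)$. For primes $\ell\nmid Np$ it is an eigenform of $T_{\ell^2}$ with the same eigenvalue as~$f$, since $T_{\ell^2}$ only relates the indices $m$, $\ell^2m$ and $m/\ell^2$. By induction we find $m=tn^2$ with $a(m)\ne0$ and all the prescribed symbols. Then $a(t)\ne0$ by~\eqref{eq:shimura}.
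\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Let $g=\sgn h_\varepsilon$ for an arbitrary $\varepsilon$ as in~\eqref{eq:euler}. For $\varepsilon=\chi_{t,N}$ we have $D_t(x)=\sgn(a(t))\sum_{n\le x}g(n)$ and $Z_t(x)=\sum_{n\le x}|g(n)|$. The set
$$S=\{p\in\PP_F:|\lambda(p)|>p^{-1/2}\}$$
does not depend on~$\varepsilon$, and $g(p)=\sgn\lambda(p)\ne0$ on~$S$. By Corollary~\ref{cor:small} it has positive density, and the sum of the reciprocals of the primes in $\PP_F\setminus S$ is finite. By Lemma~\ref{lem:mean}~(c), uniformly in~$\varepsilon$,
\begin{equation}\label{eq:lower}
\sum_{n\le x}|g(n)|\gg V_{|g|}(x).
\end{equation}

(a) Here $V_{|g|}(x)\gg x$. For $p>y>N$ we have $g(p)=\sgn\cos\theta_p$ unless $|\cos\theta_p|\le y^{-1/2}$. Apply Proposition~\ref{prop:short} to this interval, which has measure $O(y^{-1/2})$, and to the two complementary ones, which have equal measure. This gives~\eqref{eq:short-hyp} with $C_0$ independent of~$\varepsilon$. Proposition~\ref{prop:transfer} and~\eqref{eq:lower} now prove~(a).

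(c) Write $g=g_1*g_2$, where $g_1$ is the restriction of $g$ to the integers composed of primes in~$\PP_F$, and $g_2$ is its restriction to the integers free of such primes. By Theorem~\ref{thm:known}, the symmetry of $\mu_{\mathrm{CM}}$ and Corollary~\ref{cor:small}, we have for every~$A$, uniformly in~$\varepsilon$,
\begin{equation}\label{eq:split}
\sum_{p\le y}g_1(p)\log p\ll_A\frac y{(\log y)^A}.
\end{equation}
At an inert prime $p\nmid N$ we have $\lambda(p)=0$ and $g(p)=-\varepsilon(p)$. Thus $g_2(p)=\frac12(\delta(p)-1)\varepsilon(p)$ for $p\nmid N$. If $\varepsilon$ is a fixed real character, the assumption of Theorem~\ref{thm:GK} therefore holds for every~$A$, with $\alpha=-\frac12$ if $\varepsilon=1$, with $\alpha=\frac12$ if $\varepsilon=\delta$, and with $\alpha=0$ otherwise. The three formulas follow, as $\Gamma(\frac12)=\sqrt\pi$ and $\Gamma(-\frac12)=-2\sqrt\pi$.

Since $\sum_p(g(p)-\alpha)/p$ converges, $c(g)$ is positive as soon as all its factors are. For $p\ge3$ we have $\sum_\nu g(p^\nu)p^{-\nu}\ge\frac12$. As $2\mid N$, we have $g(2^\nu)=g(2)^\nu$, and the sum for $p=2$ is at least~$\frac23$.

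(b) By~\eqref{eq:split} and Theorem~\ref{thm:GK}, $\sum_{m\le y}g_1(m)\ll y/(\log2y)^2$ for $y\ge1$, uniformly in~$\varepsilon$. Lemma~\ref{lem:mean}~(b) gives
$$\sum_{n\le x}g(n)=\sum_{d\le x}g_2(d)\sum_{m\le x/d}g_1(m)\ll V_{|g_2|}(x)=V_{|g|}(x)\exp\Big(-\sum_{p\le x}\frac{|g_1(p)|}p\Big).$$
The last sum over primes is $\frac12\log\log x+O(1)$. Together with~\eqref{eq:lower} this is the upper bound.

For the lower bound, given~$x$, use Lemma~\ref{lem:prescribe} to choose $t$ with $a(t)\ne0$ and $\chi_{t,N}(p)=\delta(p)$ for all $p\le x$, $p\nmid N$. Then $|D_t(x)|=|\sum_{n\le x}\sgn h_\delta(n)|$, where $\delta$ is taken modulo~$N$. The function $h_\delta$ does not depend on~$x$, and the proof of~(c) shows that this sum is $\gg x/\sqrt{\log x}$ for large~$x$. Finally, $Z_t(x)\le x$.
\end{proof}

\begin{rem}
The upper bounds in (a) and~(b) use only the values of $g$ at primes. They thus persist if $n$ is restricted to the squarefree numbers, or to any of the other sets considered in Section~4.3 of~\cite{AIW}.
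\end{rem}

\subsection{The range of equidistribution - the general case}

We no longer assume that $f$ is an eigenform.

\begin{thm}\label{thm:general}
For all squarefree $t$ and all $x\ge16$ one has
$$D_t(x)\ll\frac{Z_t(x)}{\sqrt{\log\log x}}.$$
\end{thm}

\begin{proof}
We may assume that $x$ is large in terms of~$f$ and that $Z_t(x)\ne0$. The operators $T_{p^2}$ with $p\nmid N$ commute, are self-adjoint and preserve real coefficients. So $f=f_1+\dots+f_r$, where the $f_j=\sum a_j(m)q^m$ are eigenforms of these operators with real coefficients and belong to distinct newforms~$F_j$. Let $h_j$ be defined by the second product in~\eqref{eq:euler}, with $\lambda=\lambda_j$ and $\varepsilon=\chi_{t,N}$. It vanishes at the integers not coprime to~$N$.

Let $u$ run through the integers all of whose prime factors divide~$N$. By Corollary~1.8 of~\cite{Shi}, for $(n,N)=1$,
$$a(tu^2n^2)=n^{k-1/2}B_u(n),\quad\textnormal{where }B_u:=\sum_ja_j(tu^2)h_j.$$
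Put $D^u(y)=\sum_{n\le y}\sgn B_u(n)$ and $Z^u(y)=\#\{n\le y:B_u(n)\ne0\}$. Then $D_t(x)=\sum_uD^u(x/u)$ and $Z_t(x)=\sum_uZ^u(x/u)$.

Fix $u$ such that not all $c_j:=a_j(tu^2)$ vanish. Let $V$ be the maximum of the $V_{|\sgn h_j|}$ over the $j$ with $c_j\ne0$, and take $\cQ$ from Proposition~\ref{prop:several}. For $p\nmid N$ we have $h_j(p)=\lambda_j(p)-\varepsilon(p)/\sqrt p$, with the same $\varepsilon(p)$ for all~$j$. Hence assumptions (1) and~(3) of Proposition~\ref{prop:comb} follow from Proposition~\ref{prop:several}, and (2) follows from Corollary~\ref{cor:small} by partial summation. The constant $C_0$ does not depend on $t$ or~$u$. Applying Proposition~\ref{prop:comb} to the $h_j$ with $c_j\ne0$, we get
\begin{equation}\label{eq:Du}
D^u(y)\ll V(y)/\sqrt{\log\log y}.
\end{equation}

We claim that also, for $y$ large in terms of~$f$,
\begin{equation}\label{eq:Zu}
Z^u(y)\gg V(y).
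\end{equation}
Let $c_j\ne0$. By strong multiplicity one there are distinct primes $p_i\nmid N$, one for each $i\ne j$, with $\lambda_i(p_i)\ne\lambda_j(p_i)$. We fix them in terms of $f$ and~$j$ and call their product~$P$. For $(n,P)=1$,
\begin{align*}
\sum_{d\mid P}B_u(nd)\prod_{p_i\nmid d}(-h_i(p_i))&=\sum_lc_lh_l(n)\prod_{i\ne j}\big(h_l(p_i)-h_i(p_i)\big)\\
&=c_jh_j(n)\prod_{i\ne j}\big(\lambda_j(p_i)-\lambda_i(p_i)\big).
\end{align*}
So $h_j(n)\ne0$ implies $B_u(nd)\ne0$ for some $d\mid P$. Therefore
$$Z^u(y)\ge2^{-r}\,\#\{n\le y/P:(n,P)=1,\ h_j(n)\ne0\}.$$
Now \eqref{eq:Zu} follows from Lemma~\ref{lem:mean}~(c), with $S$ the set of $p\nmid NP$ such that $|\lambda_j(p)|>p^{-1/2}$.

By \eqref{eq:Du} and~\eqref{eq:Zu}, the $u\le\sqrt x$ contribute $\ll Z_t(x)/\sqrt{\log\log x}$ to $D_t(x)$. The other $u$ contribute at most $x^{3/4}\sum_uu^{-1/2}\ll x^{3/4}$. It thus suffices to show $Z_t(x)\gg x/\log x$. The operators $\sum b(m)q^m\mapsto\sum b(u^2m)q^m$ act on the finite-dimensional space $S_{k+1/2}(N,\chi)$. They are hence all linear combinations of those with $u\le u_0$, for some $u_0$ depending only on the space. Since $Z_t(x)\ne0$, it follows that $a_j(tu^2)\ne0$ for some $j$ and some $u\le u_0$. For this~$u$, \eqref{eq:Zu} gives $Z_t(x)\ge Z^u(x/u)\gg x/\log x$.
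\end{proof}

For $1\le T\le X$ let $\NN(X,T)$ be the set of $m=tn^2\le X$ with $t\le T$ squarefree. It has $\asymp\sqrt{TX}$ elements, and $\NN(X,X)$ consists of all natural numbers up to~$X$.

\begin{cor}\label{cor:range}
Let $Y=X/T\ge256$ and assume that $a(m)$ does not vanish identically on $\NN(X,T)$. Then
$$\frac{\#\{m\in\NN(X,T):a(m)>0\}}{\#\{m\in\NN(X,T):a(m)\ne0\}}=\frac12+O\Big(\frac1{\sqrt{\log\log Y}}\Big).$$
In particular, the quotient tends to $1/2$ whenever $T=o(X)$. For an eigenform the error is $O(1/\sqrt{\log Y})$, and it is $O((\log\log Y/\log Y)^2)$ in the non-CM case.
\end{cor}

\begin{proof}
The quotient differs from $\frac12$ by $\sum_{t\le T}D_t(x_t)\big/\big(2\sum_{t\le T}Z_t(x_t)\big)$, where $x_t=\sqrt{X/t}\ge\sqrt Y$. Apply Theorem~\ref{thm:general} or Theorem~\ref{thm:eigen} to each~$t$. For an eigenform the $t$ with $a(t)=0$ do not contribute, by~\eqref{eq:shimura}.
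\end{proof}

\begin{rem}\label{rem:open}
The case $T=X$ of Corollary~\ref{cor:range}, that is, the Bruinier-Kohnen conjecture, is not proved here. Our upper bounds are unchanged if the coefficients in each square class are multiplied by an arbitrary sign, so they cannot detect the signs of the $a(t)$ themselves. Nor do we claim that Theorem~\ref{thm:eigen}~(a) or Theorem~\ref{thm:general} is sharp. To pass the exponent~$2$ in the former by our method, one would need to control $L_m$ at primes far smaller than its analytic conductor.
\end{rem}

\end{document}
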